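# No choice of orbitals makes the Self-Interaction Corrected Local Density Functional method size consistent

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the Self-Interaction Corrected Local Density Approximation (SIC-LDA) is not size consistent, whatever rule is used to choose its orbitals. We first show that the Fermi–Löwdin form of the correction (FLOSIC), which was introduced to secure size consistency, has the same variational infimum as the Perdew–Zunger functional. We then distribute electrons over distant one-electron fragments, for each of which the method is exact, and construct states whose self-interaction no choice of orbitals can remove. For protons at filling 1/8, the ground-state energy of a large system is too low by at least 2.2 eV per electron under every rule. For a gas of strongly stretched H$_2^+$ ions, the Perdew–Zunger and FLOSIC energies are too low by at least 1.5 eV per ion. Two electrons on twelve protons already suffice for a violation. The failure persists in a neutral crystal of fixed lattice constant, for the PBE, BLYP and SCAN functionals, and under local scaling of the correction.

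## Introduction

In the Local Density Approximation (LDA) and its semilocal successors an electron interacts with itself. As a result a fraction of an electron is assigned too low an energy, and stretched H$_2^+$ lies far below H + H$^+$ [1]. Perdew and Zunger (PZ) [2] subtracted this self-interaction orbital by orbital, which makes every one-electron system exact. Goedecker and Umrigar [3] derived the gradient of the corrected functional under the orthonormality constraint and minimized it directly. They found that it improves on LDA for atoms, but not for bond lengths or for the reaction energy they tested. Calculations of this kind cannot tell whether a better choice of orbitals would make the molecular energies reliable. In this paper we prove that no choice does. Our test is the simplest reaction there is, the collection of infinitely distant fragments into one system, whose exact energy is zero.

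It has long been known that the correction vanishes for delocalized orbitals. The PZ minimum is therefore not size consistent when the correction is positive [2,4]. The accepted remedy is to prescribe localized orbitals instead of using the minimizing orbitals of Refs. [3,5]. In particular, the Fermi–Löwdin construction [6] is held to solve the problem [7,8]. Other developments are complex orbitals [9], scaling of the correction for each orbital [10] or at each point [11,12], and a local-hybrid-like correction [13]. Numerical work has found that the correction spoils the limit of large atoms [14], and that it leaves some fractional-charge error in many-electron fragments [15,16]. We use instead one-electron fragments, for which the PZ energy is exactly linear between zero and one electron.

We first show that the Fermi–Löwdin restriction does not change the variational problem (Theorem 1). We then bound the energy for all choices of orbitals at once (Theorems 2 and 3). The earlier argument rests on one unfavorable, delocalized basis. Ours rests on occupied spaces that contain no well localized function at all. All numbers below come from closed formulae.

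## The SIC functional and the choice of its orbitals

We use atomic units and the spin-resolved form of the functional. Let $D(a,b)=\iint a(\mathbf r)b(\mathbf r')|\mathbf r-\mathbf r'|^{-1}d\mathbf r\,d\mathbf r'$ and $J[\rho]=\frac12D(\rho,\rho)$. The uncorrected energy of $N$ orthonormal orbitals depends only on the occupied space $V$:

$$E^{\rm DFA}[V]=\sum_i\langle\psi_i|-\tfrac12\nabla^2+V_{\rm ext}|\psi_i\rangle+J[\rho]+E_{\rm xc}+E_{\rm nuc}.\tag{1}$$

Here $E_{\rm xc}=\int f\,d\mathbf r$, and $f$ depends on the spin densities, their gradients and the kinetic energy densities. We assume that $f$ is continuous in the values and gradients of the orbitals. With $\tau$ the total kinetic energy density, we also assume

$$|f|\le C(\rho+\rho^{4/3}+\tau),\qquad f=o(\rho+\tau)\quad\text{as }\rho+\tau\to0.\tag{2}$$

LDA [17], PBE [18] and SCAN [19] qualify because $|f|\le C\rho^{4/3}$. So does BLYP [20]. Becke's term is bounded by a multiple of $|\nabla\rho|\le\sqrt{8\rho\tau}$, with a coefficient that vanishes at large reduced gradient, and the gradient terms of LYP are exponentially damped at low density.

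By dominated convergence, Eq. (2) makes $E_{\rm xc}$ continuous in the Sobolev norm $H^1$ of the orbitals. The other terms of Eq. (1) are continuous in this norm as well.

The self-interaction of a single function $\chi$ is

$$U[\chi]=J[|\chi|^2]+E_{\rm xc}[\chi].\tag{3}$$

By a *scheme* we mean any rule that selects normalized functions $\chi_i$ in $V$, each of definite spin, and weights $t_i$, and assigns the energy

$$E[V]=E^{\rm DFA}[V]-\sum_it_iU[\chi_i],\qquad t_i\ge0,\qquad\sum_it_i\le N.\tag{4}$$

The $\chi_i$ may be complex or nonorthogonal, and there may be more than $N$ of them. The ground-state energy of the scheme is the infimum of Eq. (4) over $V$. We take $V$ to be spanned by smooth functions of compact support; a larger class could only lower the infimum.

The PZ scheme has $t_i=1$ and uses the orthonormal basis of lowest energy. Canonical, Boys, Edmiston–Ruedenberg and Wannier orbitals give other schemes, and so does the scaling of Ref. [10]. The form of $U$ is forced: a correction that is a sum of one-orbital terms must have exactly these terms if it is to be right for every one-electron state.

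FLOSIC [6,7] chooses, for each spin, one point $\mathbf a_i$ per electron, called a descriptor. It forms the Fermi orbitals

$$F_i(\mathbf r)=\frac{\sum_j\psi_j(\mathbf r)\psi_j^*(\mathbf a_i)}{\sqrt{\rho_\sigma(\mathbf a_i)}},\tag{5}$$

orthonormalizes them by Löwdin's method, and minimizes Eq. (4) with $t_i=1$ over $V$ and the descriptors. This appears to be a strong restriction on the orbitals.

**Theorem 1.** *For every system the FLOSIC and PZ infima coincide, real orbitals being compared with real and complex with complex. This remains true if the descriptors of each spin are frozen at arbitrary distinct points.*

*Proof.* Fermi–Löwdin orbitals are an orthonormal basis of $V$, so the FLOSIC infimum is at least the PZ infimum. For the converse, take any smooth orthonormal orbitals $\psi_j$ and treat each spin separately.

Let $\theta$ be smooth, equal to 1 for $|\mathbf r|\le1$ and to 0 for $|\mathbf r|\ge2$. For small $\delta$, multiply every orbital by $1-\sum_i\theta((\mathbf r-\mathbf a_i)/\delta)$. The squared $H^1$ norm of the change is $O(\delta)$. After Löwdin orthonormalization we have orbitals $\psi_j^\delta$ that vanish within distance $\delta$ of every descriptor and tend to $\psi_j$ in $H^1$.

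Choose a smooth, real, normalized function $q_j$ supported within distance $\delta$ of $\mathbf a_j$, with $q_j(\mathbf a_j)>0$. Put

$$\tilde\psi_j=\sqrt{1-\epsilon}\,\psi_j^\delta+\sqrt\epsilon\,q_j .$$

These orbitals are orthonormal, and $\tilde\psi_j(\mathbf a_i)=\delta_{ij}\sqrt\epsilon\,q_i(\mathbf a_i)$. Equation (5) gives $F_i=\tilde\psi_i$, so the Löwdin step does nothing. The FLOSIC energy of their span is therefore the PZ functional evaluated at the $\tilde\psi_j$. As $\epsilon\to0$ and then $\delta\to0$, it tends to the PZ functional of the $\psi_j$. ∎

When the descriptors are free, the $q_j$ can be broad functions placed outside the supports of the orbitals, and no cutoff is needed. Any gap between computed FLOSIC and PZ minima is thus due to the basis set or to incomplete minimization.

## Atomic results

For a normalized orbital $\phi$ with occupation $w\in[0,1]$, define the self-interaction per electron and its largest negative part:

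$$g_\phi(w)=\frac{U[\sqrt w\,\phi]}{w},\qquad g_\phi(0)=0,\qquad G_\phi(t)=\max_{0\le w\le\min(t,1)}\,[-g_\phi(w)].\tag{6}$$

By Eq. (2) and dominated convergence, $g_\phi(w)$ is jointly continuous in $\phi\in H^1$ and $w\in[0,1]$, including at $w=0$. Hence $G_\phi$ is continuous, nonnegative and nondecreasing, with $G_\phi(0)=0$. Moreover $g_\phi$ converges uniformly when $\phi$ converges in $H^1$. We drop the subscript when $\phi$ is the exact ground state of a one-electron fragment.

For hydrogen in LDA, $g=g_x+c$, with

$$g_x(w)=J_0w-X_0w^{1/3},\qquad J_0=\frac5{16},\qquad X_0=\frac{81}{256}\Big(\frac6{\pi^2}\Big)^{1/3}=0.268037.\tag{7}$$

The function $g_x$ decreases up to $w_*=(X_0/3J_0)^{3/2}=0.15288$, where it equals $-0.095547$, and increases afterwards.

The correlation part is $c(w)=\int\phi^2\epsilon_c(w\phi^2)\,d\mathbf r$. We use only that the correlation energy per electron $\epsilon_c$ of the polarized gas is negative and decreases with density. Then $c$ is nonpositive and nonincreasing. With $G_x$ formed from $g_x$, this gives $G(\nu)\le G_x(\nu)-c(\nu)$, and so

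$$g(\nu)\le g_x(\nu),\qquad g(\nu)+\nu G(\nu)\le g_x(\nu)+\nu G_x(\nu)\qquad(0\le\nu\le1).\tag{8}$$

For PBE and BLYP we also have $g\le g_x$. Their exchange enhancement factors are at least 1, and their correlation energies are nonpositive for a polarized density.

For SCAN, a one-orbital density has no correlation energy, and the enhancement factor is $1.174\,[1-\exp(-a_1s^{-1/2})]$ with $a_1>0$. The reduced gradient $s$ scales as $w^{-1/3}$. Hence $g(w)\le J_0w-Aw^{1/2}$ for some $A>0$. Thus $g$ is negative at small $w$ for all four functionals.

We shall use the $K\times K$ Hartley matrix

$$O_{kj}=K^{-1/2}\Big(\cos\frac{2\pi kj}K+\sin\frac{2\pi kj}K\Big),\tag{9}$$

which is real and orthogonal and has $O_{kj}^2\le2/K$. With it, Theorem 1 carries the known defect of the PZ scheme [2,4] over to FLOSIC.

**Corollary.** *For $K$ infinitely distant copies of any atom or molecule, the upper limit as $K\to\infty$ of the PZ or FLOSIC energy per copy is at most the uncorrected ground-state energy of one copy.*

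*Proof.* Take nearly optimal, compactly supported orbitals $\phi_a$ for Eq. (1), and let $\phi_{a,k}$ be their translates. The orbitals $\sum_kO_{kj}\phi_{a,k}$ span the same space as the $\phi_{a,k}$. Each has weight at most $2/K$ on any copy. Its correction $-U$ is therefore at most $G_{\phi_a}(2/K)$, which tends to zero. Theorem 1 gives the statement for FLOSIC. ∎

FLOSIC is thus not size consistent for any species, neutral and closed-shell ones included, whose minimum energy the correction raises. Calculations with real orbitals indicate that this happens for heavier atoms with PBE [9,14].

## Molecular results

A rule that insists on localized orbitals escapes the preceding argument. To defeat every rule we need an occupied space that allows little localization. The tool is an uncertainty principle for matrices with small off-diagonal entries, of the kind used in sparse signal recovery [21].

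**Lemma 1.** *Let $K\ge2$, $1\le N\le K$ and $\mu=\sqrt{12\ln K/K}$. There are $N$ columns of $O$ whose orthogonal projector $P$ satisfies*

$$\Big|P_{kl}-\frac NK\,\delta_{kl}\Big|\le\mu\quad\text{for all }k,l.\tag{10}$$

*Proof.* Retain each column independently with probability $N/K$. Then $P_{kl}$ has mean $(N/K)\delta_{kl}$. It is a sum of $K$ independent terms, each confined to an interval of length at most $2/K$.

By Hoeffding's inequality [22], a deviation larger than $\mu$ has probability at most $2e^{-K\mu^2/2}=2K^{-6}$. So Eq. (10) fails with probability at most $2K^{-4}$. The most likely number of retained columns is $N$, and its probability is at least $1/(K+1)>2K^{-4}$. Some choice of exactly $N$ columns therefore satisfies Eq. (10). ∎

Let $\phi$ be real, smooth, normalized and compactly supported. Let $\phi_1,\dots,\phi_K$ be translates of it with disjoint supports, which we call sites. We occupy, with parallel spins, the space

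$$V=\Big\{\sum_kc_k\phi_k:\ Pc=c\Big\}.\tag{11}$$

Let $E_0$ be the sum of its one-electron energy, the nuclear repulsion and the Hartree interaction between different sites.

**Lemma 2.** *Let $K\to\infty$ with $N/K\to\nu\in(0,1)$. The ground-state energy is at most $E_0+N[b_\phi(\nu)+o(1)]$, where*

$$b_\phi(\nu)=\begin{cases}g_\phi(\nu)&\text{for PZ and FLOSIC},\\ g_\phi(\nu)+\nu G_\phi(\nu)&\text{for every scheme.}\end{cases}\tag{12}$$

*The remainder depends neither on the positions of the sites nor on the scheme.*

*Proof.* On site $k$ all orbitals are multiples of $\phi_k$. The density, its gradient and $\tau$ are there those of the single function $\sqrt{P_{kk}}\,\phi_k$. Since $\sum_kP_{kk}=N$, Eq. (10) gives

$$E^{\rm DFA}[V]=E_0+\sum_kP_{kk}\,g_\phi(P_{kk})=E_0+N[g_\phi(\nu)+o(1)].\tag{13}$$

Let $\chi=\sum_kc_k\phi_k$ be any normalized function in $V$, and put $w_k=|c_k|^2$. Its Hartree terms between different sites are nonnegative, so

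$$-U[\chi]\le-\sum_kw_k\,g_\phi(w_k).\tag{14}$$

The retained columns of $O$ form an orthonormal basis with $w_k\le2/K$. For each of them Eq. (14) is at most $G_\phi(2/K)=o(1)$. This proves the bound for PZ, and Theorem 1 gives it for FLOSIC.

For arbitrary $\chi$, let $S$ be the set of sites with $w_k>\sqrt\mu$. It has at most $\mu^{-1/2}$ elements. Because $c=Pc$, the weight of $\chi$ on $S$ is at most the norm of the $S\times S$ block of $P$. Likewise $w_k\le P_{kk}$. Equation (10) therefore yields

$$\sum_{k\in S}w_k\le\frac NK+|S|\mu\le\frac NK+\sqrt\mu,\qquad w_k\le\frac NK+\mu.\tag{15}$$

Splitting the sum in Eq. (14) into $S$ and its complement, we obtain

$$-U[\chi]\le\Big(\frac NK+\sqrt\mu\Big)G_\phi\Big(\frac NK+\mu\Big)+G_\phi(\sqrt\mu)=\nu G_\phi(\nu)+o(1).\tag{16}$$

This bound is nonnegative and holds for every normalized $\chi\in V$. Summing it with the weights $t_i$ and adding Eq. (13) completes the proof. ∎

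Now take $K$ copies of a nuclear fragment whose one-electron Hamiltonian $h$ has ground-state energy $\varepsilon_0$. We omit the nuclear repulsion within a fragment. Place $N\le K$ electrons on the copies, and let $E(N,K)$ be the upper limit of a scheme's ground-state energy as all distances between copies diverge.

The exact limit is $N\varepsilon_0$. Occupying $N$ fragments singly gives this as an upper bound. Dropping the electron repulsion gives it as a lower bound, since the lowest one-electron level tends to $\varepsilon_0$ by the IMS localization formula [23]. For a scheme that is exact for one electron, $N\varepsilon_0$ is also the sum of its own energies for the separate fragments.

**Theorem 2.** *As $K\to\infty$ with $N/K\to\nu\in(0,1)$,*

$$\limsup\Big[\frac{E(N,K)}N-\varepsilon_0\Big]\le b(\nu)=\begin{cases}g(\nu)&\text{for PZ and FLOSIC},\\ g(\nu)+\nu G(\nu)&\text{for every scheme.}\end{cases}\tag{17}$$

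*If $g(w)<0$ for some $w\in(0,1)$, there is a filling $\nu\le w$ at which, for every scheme, the right side is at most $(1-w)g(w)<0$. No scheme is then both exact for one electron and size consistent.*

*Proof.* Put one translate of $\phi$ on each fragment. As the distances diverge, $E_0\to N\langle\phi|h|\phi\rangle$. Apply Lemma 2, and then let $\phi$ tend in $H^1$ to the real ground state of $h$. Since $g_\phi\to g$ uniformly, Eq. (17) follows.

For the second statement, let $\nu$ minimize $g$ on $[0,w]$. Then $\nu>0$ and $G(\nu)=-g(\nu)$. Hence $g(\nu)+\nu G(\nu)=(1-\nu)g(\nu)\le(1-w)g(w)$. ∎

The quantity $g(\nu)$ is the error of the *uncorrected* functional on the states (11). The PZ and FLOSIC minima keep all of it. At the filling just chosen, every scheme keeps at least the fraction $1-\nu$. Table 1 gives the values for hydrogen.

**Table 1.** Upper bounds on the SIC-LDA error per electron (eV) for electrons on many distant protons, from Eqs. (7), (8) and (17), rounded toward zero. A size consistent result would be 0.

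| Filling $\nu$ | PZ and FLOSIC | Every scheme |
|---|---|---|
| 1/2 | −1.53 | −0.23 |
| 1/4 | −2.46 | −1.81 |
| 1/8 | −2.58 | −2.26 |

The PZ and FLOSIC column also holds for PBE and BLYP. For these functionals, Theorem 2 with $w=1/8$ gives an error below $-2.26$ eV for every scheme at some filling $\nu\le1/8$. Theorem 2 applies to SCAN as well, since its $g$ takes negative values.

The effect survives at finite bond length, and it does not rely on a net charge. We consider two systems.

* **Gas of ions.** There are $N$ infinitely distant H$_2^+$ ions of bond length $R$, so $K=2N$ and $\nu=1/2$.
* **Neutral crystal.** There are $K$ protons at points $\mathbf R_k$ of a cubic lattice of constant $R$. Each is surrounded by a frozen spherical shell of radius $R/2$ and charge $N/K-1$, and $N/K\to\nu\in(0,1)$.

**Theorem 3.** *For every $\eta>0$ there is an $R_0$ such that, in both systems and for every fixed $R\ge R_0$,*

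$$\limsup_{N\to\infty}\frac{E-E_{\rm exact}}N\le b(\nu)+\eta,\tag{18}$$

*where $E$ is the ground-state energy of the scheme and $b$ is that of the hydrogen atom.*

*Proof.* Fix a radial $\phi$ such that $\langle\phi|h|\phi\rangle+b_\phi(\nu)\le-\frac12+b(\nu)+\eta/2$. Take $R$ larger than the diameter of its support. Newton's theorem then reduces all interactions between sites to those of point charges.

In the gas, an ion with sites $k,l$ contributes an electrostatic energy $(1-P_{kk})(1-P_{ll})/R\le1/R$. Hence $E_0/N\le\langle\phi|h|\phi\rangle+1/R$. The exact energy per ion tends to $-\frac12$ as $R\to\infty$, so Lemma 2 gives Eq. (18).

In the crystal write $n=N/K$, and omit the internal energy of each frozen site from both energies. Then

$$E_0=N\Big[\langle\phi|h|\phi\rangle+\frac{2(1-n)}R\Big]+\sum_{k<l}\frac{(P_{kk}-n)(P_{ll}-n)}{|\mathbf R_k-\mathbf R_l|}.$$

By Eq. (10), the last sum is $O(\mu^2K^{5/3}/R)=o(N)$.

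We bound the exact energy from below by Onsager's smearing argument [24]. Let $\sigma_k$ and $s_i$ be unit charges spread over spheres of radius $R/2$ about site $k$ and electron $i$, and let $u_k$ be the potential of $\sigma_k$. Site $k$ acts on an electron through $v_k-nu_k$, where $v_k=-\max(|\mathbf r-\mathbf R_k|^{-1}-2/R,\,0)$.

Newton's theorem gives $|\mathbf r_i-\mathbf r_j|^{-1}\ge D(s_i,s_j)$. It also gives $u_k(\mathbf r_i)=D(s_i,\sigma_k)$ unless $|\mathbf r_i-\mathbf R_k|<R$. For each electron this exception occurs at no more than eight sites, and at each of them $u_k\le2/R$. Since $J[s_i]=J[\sigma_k]=1/R$,

$$\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}-n\sum_{i,k}u_k(\mathbf r_i)+\sum_{k<l}\frac{n^2}{|\mathbf R_k-\mathbf R_l|}\ \ge\ J\Big[\sum_is_i-n\sum_k\sigma_k\Big]-\frac{18N}R\ \ge\ -\frac{18N}R .$$

For $R\ge4$, IMS localization with cutoffs between the radii $R/4$ and $R/2$ gives $-\frac12\nabla^2+\sum_kv_k\ge-\frac12-C/R^2$, with $C$ independent of $K$. Thus $E_{\rm exact}/N\ge-\frac12-18/R-C/R^2$, and Lemma 2 again gives Eq. (18). ∎

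Collecting many strongly stretched H$_2^+$ ions into one SIC-LDA calculation therefore releases more than 1.5 eV per ion in PZ and FLOSIC. It releases more than 0.23 eV per ion in every scheme that is exact for the single ion.

**A small example.** Large systems are not required. Put two electrons on $K\ge12$ distant protons, with $P$ the projector on the vectors $\cos(\pi k/K)$ and $\sin(\pi k/K)$. Then $P_{kk}=2/K$. Every unit vector in this space, real or complex, has weights

$$w_k=\frac1K\Big(1+p\cos\frac{2\pi k}K+q\sin\frac{2\pi k}K\Big),\qquad p^2+q^2\le1.$$

Hence $w_k\le2/K$, and $y=\sum_kw_k^2\le3/(2K)<w_*$. Jensen's inequality gives $\sum_kw_k^{4/3}\le y^{1/3}$. For the hydrogen orbital in LDA, the right side of Eq. (14) is then at most

$$-g_x(y)-c(2/K)\le-g_x\big(3/(2K)\big)-c(2/K).$$

Adding the first equality of Eq. (13), we find for every scheme

$$E(2,K)+1\le2\Big[g_x\Big(\frac2K\Big)-g_x\Big(\frac3{2K}\Big)\Big].\tag{19}$$

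The right side is negative when $K^{2/3}>5.07$, and so for all $K\ge12$. It equals $-0.025$ eV at $K=12$ and $-0.26$ eV at $K=32$.

Now remove the protons and replace $\phi(\mathbf r)$ by $\zeta^{3/2}\phi(\zeta\mathbf r)$. The energy is at most $\zeta^2$ plus $\zeta$ times the right side of Eq. (19), which is negative for small $\zeta$. Every SIC-LDA scheme thus assigns a negative energy to two electrons in empty space.

**FLOSIC in a minimal basis.** The failure of FLOSIC does not depend on the small admixtures used in Theorem 1. At half filling take

$$P=\frac12\begin{pmatrix}1&O\\O^T&1\end{pmatrix},$$

with $O$ the $N\times N$ Hartley matrix, and place the descriptors on the first $N$ protons. The Fermi orbitals are $(\phi_i+\sum_jO_{ij}\phi_{N+j})/\sqrt2$, which are already orthonormal. By Eqs. (13) and (14), the error per electron is at most $\frac12g(\frac12)+o(1)$. In LDA this is below $-0.76$ eV for large $N$.

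**Sharpness.** The first line of Eq. (17) is an equality for exchange-only PZ with parallel spins, one 1s function per proton and $w_*\le\nu\le\frac12$. To see this, put $e(w)=wg_x(w)$. A site with orbital weights $w_i$ and occupation $m=\sum_iw_i\le1$ contributes $e(m)-\sum_ie(w_i)$ to the error.

The function $e$ is nonpositive up to $(X_0/J_0)^{3/2}=0.794$ and increasing beyond it. At most one $w_i$ can exceed that value, so the contribution is at least $\min(e(m),0)$.

Let $\ell$ be the tangent to $e$ at $\nu$. We have $\ell(0)=-\nu^2g_x'(\nu)\le0$. Since $e$ is concave below 0.083 and convex above, it follows that $\ell\le e$. Also $\ell(1)$ increases with $\nu$ and equals $-0.0138$ at $\nu=\frac12$, so $\ell\le0$. The total error is therefore at least $\sum_k\ell(m_k)=K\ell(N/K)=N[g_x(\nu)+o(1)]$.

**Locally scaled corrections.** The methods of Refs. [11,12] multiply the correction at each point by a factor that equals 1 in one-orbital regions. Every site of the states (11) is such a region. The bounds for "every scheme" therefore hold for the minima of these functionals too.

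The local-hybrid-like correction of Ref. [13] is not of the form (4), but it fails on the same states. In its unscaled form it adds $\int a\,(e_X-f)\,d\mathbf r$ to Eq. (1). Here $e_X$ is the exact exchange energy density, and $a$ is the sum of the orbital self-exchange energy densities divided by $e_X$.

Let $w_{ik}$ be the weight of orbital $i$ on site $k$. At infinite separation, $a$ takes the value $a_k=\sum_iw_{ik}^2/P_{kk}^2\le1$ on site $k$. The error is then

$$\sum_k(1-a_k)P_{kk}\,g(P_{kk}).$$

Equation (15) gives $\sum_kw_{ik}^2\le\nu^2+o(1)$, and hence $\sum_ka_k\le N+o(N)$. Whenever $g(\nu)<0$, the error per electron is at most $(1-\nu)g(\nu)+o(1)$ for every orthonormal choice of orbitals.

## Conclusions

The molecular energies of SIC-LDA contain an error that grows in proportion to the size of the system and that no choice of orbitals removes. It appears even when the method is exact for every separate fragment. The Fermi–Löwdin construction leaves the PZ infimum unchanged. Any other rule fails because electrons can share many sites in such a way that no occupied function is well localized. Each site then carries a fractional charge, and part of its self-interaction escapes the correction. A functional that uses exact exchange and no correlation in one-orbital regions makes no error on these states.

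Our bounds concern global minima. A calculation started from localized orbitals may stay in the expected solution, but for these systems that solution is not the ground state of the functional. We have not treated methods that restrict the occupied space to eigenfunctions of a common local potential. The explicit numbers refer to spin-polarized states, and they do not account for the short equilibrium bonds found in Ref. [3].
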